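\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hA}{\widehat A}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{\'Etale quotients of abelian varieties\\ and higher order embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the quotient of an abelian variety by an arbitrary finite group acting freely. We prove, in every characteristic, that a product of $k+2$ ample line bundles on $X$ is $k$-jet ample. Over $\mathbb C$ the same bound holds for adjoint bundles on every smooth variety that is finite over $X$. We also show that every variety isogenous to a product of curves of genus at least two is embedded by its tricanonical system. The bounds are sharp and depend neither on the dimension nor on the group.
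\end{abstract}

\section*{Introduction}

A basic problem in the theory of linear series is to determine how many ample line bundles must be multiplied to obtain an embedding of prescribed order. On surfaces Reider's method gives good answers. In higher dimensions much less is known. Fujita's freeness conjecture has recently been proved \cite{OAI}, but his very ampleness conjecture is open, and optimal criteria exist only for special classes of varieties.

The model case is that of abelian varieties. By the theorem of Lefschetz the cube of an ample line bundle is very ample, and by Bauer and Szemberg \cite{BS} a product of $k+2$ ample line bundles is $k$-jet ample. Pareschi and Popa \cite{PP1,PP2} explained these facts by means of the Fourier--Mukai transform and obtained analogous embedding theorems for adjoint bundles on varieties with finite Albanese map.

Bauer, Di Rocco and Szemberg \cite{BDS} studied how higher order embeddings pull back under cyclic coverings. They also observed that there is no converse: an \'etale pull-back can be very ample although the original bundle has base points. In this paper we solve the descent problem for the coverings
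$$\pi:A\longrightarrow X=A/G,$$
where $A$ is an abelian variety and $G$ is a finite group acting freely. We call such an $X$ a {\em hyperelliptic variety}. Over $\mathbb C$ these are exactly the projective manifolds that carry a flat K\"ahler metric. Every finite group $G$ occurs, and $X$ may have trivial Albanese variety.

The difficulty is that only invariant sections descend. To produce them one would like to separate all $|G|$ points of an orbit, and a direct appeal to \cite{BS} then requires $(k+1)|G|+1$ factors. We show that a {\em single} ample bundle pulled back from $X$ separates a whole orbit, once it is twisted by a general element of $\Pic^0(A)$. The reason is arithmetic: the number of conditions imposed by the orbit is positive and divisible by $|G|$. The main results are this divisibility (Theorem \ref{div}) and the resulting criterion for $k$-jet ampleness on varieties finite over $X$ (Theorem \ref{jet}). They have the following consequences.
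\begin{itemize}
\item On a hyperelliptic variety, in any characteristic, a product of $k+2$ ample line bundles is $k$-jet ample. In particular Fujita's conjectures hold with the constants $2$ and $3$, and all Seshadri constants of ample line bundles are at least $1$.
\item If a smooth complex projective variety $Y$ has a finite morphism to a hyperelliptic variety, then a product of $k+2$ bundles $K_Y+N_i$, with $N_i$ nef and big, is $k$-jet ample.
\item If $Y$ is a smooth subvariety of general type of a complex hyperelliptic variety, then $(k+2)K_Y$ is $k$-jet ample. This applies to every free quotient of a product of curves of genus at least two.
\end{itemize}

For hyperelliptic surfaces, higher order embeddings were studied by Mella and Palleschi \cite{MP} and by Farnik \cite{F}. In higher dimensions Chintapalli and Iyer \cite{CI} stated the Lefschetz theorem and its $k$-jet version for powers of an ample bundle on a complex hyperelliptic variety, so that case of the first statement was formulated by them. They use an equivariant form of the theory of Pareschi and Popa. To our knowledge their approach depends on splitting $\pi_*\cO_A$ into line bundles, hence on $G$ being commutative, and we know of no earlier proof for general $G$. K\"uronya and Mustopa \cite{KM} treat global generation on varieties with numerically trivial canonical class, and Caucci \cite{C} proves several cases of Mukai's syzygy conjecture for hyperelliptic varieties. We prove nothing about syzygies, and our method does not reach Fujita's very ampleness conjecture for arbitrary varieties.

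Three of the ideas used below come from earlier work. Continuous generation, and the multiplication of sections with opposite twists, are due to Pareschi and Popa \cite{PP1}. Twisting a Fourier--Mukai transform by a large power of an ample bundle is Hacon's device \cite{H}. The use of Euler characteristics to force a generic rank to be divisible is modelled on the proof that group rings of torsion-free virtually polycyclic groups have no zero divisors in characteristic zero \cite{FS}.

Section 1 contains the definitions. In Section 2 we prove the divisibility theorem and in Section 3 the criterion for jet ampleness. Section 4 gives the applications, together with examples showing that the bounds are optimal.

The ground field is algebraically closed of arbitrary characteristic, unless we specify $\mathbb C$. We use additive and multiplicative notation for line bundles interchangeably.

\section{Higher order embeddings and continuous generation}

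A line bundle $M$ on a projective variety $Y$ is {\em $k$-jet ample} if the map
$$H^0(Y,M)\longrightarrow H^0\big(Y,M\otimes\cO_Y/\fm_{y_1}\cdots\fm_{y_{k+1}}\big)$$
is surjective for all points $y_1,\dots,y_{k+1}\in Y$, repetitions being allowed. It is {\em $k$-very ample} if its sections surject onto every subscheme of length $k+1$. The first property implies the second. Both mean global generation for $k=0$ and very ampleness for $k=1$.

Throughout the paper $A$ is an abelian variety of dimension $n$, and $G$ is a finite group acting freely on $A$ by automorphisms of the underlying variety. We denote by $\pi:A\to X=A/G$ the quotient map, which is \'etale of degree $|G|$.

Let $\hA=\Pic^0(A)$ and let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$. The Fourier--Mukai functors
$$\Phi(\cF)=Rp_{\hA*}(p_A^*\cF\otimes\cP),\qquad
\Psi(\cG)=Rp_{A*}(p_{\hA}^*\cG\otimes\cP)$$
are equivalences between the bounded derived categories of $A$ and $\hA$ \cite[Theorem 2.2]{Muk}. We write $\Phi^i$ and $\Psi^i$ for their cohomology sheaves. For a coherent sheaf $\cF$ on $A$ we put
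$$h^i_{\rm gen}(\cF)=\rank\Phi^i(\cF).$$
By generic base change this is the dimension of $H^i(A,\cF\otimes P)$ for general $P\in\hA$.

Now let $Y$ be a projective variety and $f:Y\to X$ a finite morphism, not necessarily surjective. We form the cartesian square
$$\begin{array}{ccc}
\tY&\stackrel{a}{\longrightarrow}&A\\[2pt]
{\scriptstyle q}\big\downarrow\phantom{\scriptstyle q}&&\phantom{\scriptstyle\pi}\big\downarrow{\scriptstyle\pi}\\[2pt]
Y&\stackrel{f}{\longrightarrow}&X .
\end{array}$$
Here $a$ is finite, $q$ is \'etale of degree $|G|$, and $\tY$ may be disconnected. For a coherent sheaf $F$ on $Y$ and $P\in\hA$ we abbreviate
$$F_P=q^*F\otimes a^*P .$$
Flat base change and the projection formula give
\begin{equation}\label{bc}
H^i(\tY,F_P)=H^i(A,\pi^*f_*F\otimes P).
\end{equation}

We call $F$ {\em acyclic} if $H^i(\tY,F_P)=0$ for all $i>0$ and all $P\in\hA$. We call $F$ {\em continuously generated} if, for every point $z\in\tY$ and every non-zero homomorphism $\varphi:q^*F\to\cO_z$ to the skyscraper sheaf at $z$, the induced map
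$$\varphi_P:H^0(\tY,F_P)\longrightarrow H^0(\cO_z\otimes a^*P)$$
is non-zero for general $P\in\hA$. The set of $P$ with $\varphi_P\ne0$ is constructible, by semicontinuity applied to $q^*F$ and $\ker\varphi$. It is therefore enough to require that this set be dense.

For a line bundle $H$ the condition says that, given $z$, some section of $H_P$ is non-zero at $z$ when $P$ is general. In particular a continuously generated line bundle is nef.

The next statement is a special case of \cite[Proposition 2.13]{PP1}.

\begin{lemma}\label{cg}
An acyclic sheaf is continuously generated.
\end{lemma}

\begin{proof}
Let $F$ be acyclic and let $\varphi:q^*F\to\cO_z$ be non-zero. Since $a$ is finite, $a_*\varphi:a_*q^*F\to\cO_{a(z)}$ is non-zero. By cohomology and base change, $\Phi(a_*q^*F)$ is a vector bundle, $\Phi(\cO_{a(z)})$ is a line bundle, and the map $\Phi(a_*\varphi)$ between them has fibre $\varphi_P$ at $P$. This map is non-zero because $\Phi$ is an equivalence. Hence it is non-zero at a general point.
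\end{proof}

\section{Coverings and generic cohomology}

The Euler characteristic of a sheaf pulled back from $X$ is a multiple of $|G|$. After a general twist, the same is true of each cohomology group separately.

\begin{theorem}\label{div}
Let $F$ be a coherent sheaf on $X=A/G$. Then $h^i_{\rm gen}(\pi^*F)$ is divisible by $|G|$ for every $i$.
\end{theorem}

A general $P\in\hA$ is not invariant under $G$ unless $G$ consists of translations, so the group does not act on $H^i(A,\pi^*F\otimes P)$. We will instead exhibit the dimension of this space, up to sign, as the Euler characteristic of another sheaf that descends to $X$. This requires two lemmas.

\begin{lemma}\label{chi}
For every coherent sheaf $\cG$ on $\hA$ one has
$$\chi(A,\Psi(\cG))=(-1)^n\rank\cG .$$
\end{lemma}

\begin{proof}
By \cite[\S13]{Mum} we have $Rp_{\hA*}\cP=\cO_0[-n]$. The projection formula gives
$$R\Gamma(A,\Psi(\cG))=R\Gamma\big(\hA,\cG\otimes^{\mathbf L}\cO_0\big)[-n].$$
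Computing with a finite free resolution of $\cG$ near the origin, we find that the alternating sum of the lengths of the sheaves ${\rm Tor}_j(\cG,\cO_0)$ equals $\rank\cG$.
\end{proof}

Every $\gamma\in G$ has the form $\gamma(x)=\gamma_0(x)+t_\gamma$ with a group automorphism $\gamma_0$ of $A$. The assignment $\gamma\mapsto\gamma_0$ is a second action of $G$ on $A$, which we call the {\em linear action}.

\begin{lemma}\label{lin}
There is an ample line bundle $N$ on $\hA$ such that, for every $m\ge1$, the transform $E_m=\Psi(N^m)$ is a vector bundle admitting a $G$-linearization for the linear action.
\end{lemma}

\begin{proof}
Let $G$ act on $A\times\hA$ by $\gamma(x,P)=(\gamma_0x,(\gamma_0^{-1})^*P)$. The universal property of $\cP$ shows that $\gamma^*\cP\cong\cP$. There is exactly one such isomorphism that is the identity on the fibre over the fixed point $(0,0)$. By uniqueness these isomorphisms satisfy the cocycle condition, so $\cP$ is linearized.

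Choose an ample line bundle $N_0$ on $\hA$ and let $N=\bigotimes_{\gamma\in G}\gamma^*N_0$, linearized by permuting the factors. The higher cohomology of ample line bundles on $\hA$ vanishes \cite[\S16]{Mum}. Hence $E_m=p_{A*}(p_{\hA}^*N^m\otimes\cP)$ is a vector bundle. It is linearized because $p_A$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Put $\cF=\pi^*F$ and take $N$ as in Lemma \ref{lin}. By Serre vanishing for the projection $p_A$ we can fix $m\ge1$ such that
\begin{equation}\label{serre}
\Psi^j\big(\Phi^i(\cF)\otimes N^m\big)=0\qquad\mbox{for all $j>0$ and all $i$.}
\end{equation}
Let $\delta:A\times A\to A$ be the difference map $\delta(x,y)=x-y$, and consider the coherent sheaves
$$\cH^i=R^ip_{2*}\big(p_1^*\cF\otimes\delta^*E_m\big)$$
on $A$. We compute $\chi(A,\cH^i)$ in two ways.

{\em Step 1.} Let $G$ act diagonally on $A\times A$, by the given free action on both factors. The projections $p_1$ and $p_2$ are equivariant for the free action on $A$. The translation parts cancel in the difference, so
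$$\delta(\gamma x,\gamma y)=\gamma_0\,\delta(x,y),$$
and $\delta$ is equivariant for the linear action on its target. Thus both $p_1^*\cF$ and $\delta^*E_m$ are linearized for the diagonal action. It follows that $\cH^i$ is linearized for the {\em free} action on $A$.

By descent, $\cH^i$ is the pull-back of a coherent sheaf on $X$ \cite[\S7]{Mum}. Pull-back by $\pi$ multiplies Euler characteristics by $|G|$ \cite[\S12, Theorem 2]{Mum}. Hence $\chi(A,\cH^i)$ is divisible by $|G|$.

{\em Step 2.} On $A\times A\times\hA$ the seesaw principle gives
$$(\delta\times{\rm id})^*\cP\cong p_{13}^*\cP\otimes p_{23}^*\cP^{-1}.$$
We compute the derived direct image on the second factor of the sheaf
$$p_1^*\cF\otimes p_{13}^*\cP\otimes p_{23}^*\cP^{-1}\otimes p_3^*N^m ,$$
using flat base change and the projection formula. If we first push forward along $\hA$, we obtain $p_1^*\cF\otimes\delta^*E_m$ on $A\times A$. If we first push forward along the first factor, we obtain $p_{\hA}^*(\Phi(\cF)\otimes N^m)\otimes\cP^{-1}$ on $A\times\hA$. Since $\cP^{-1}\cong(-1_A\times{\rm id})^*\cP$, we conclude that
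$$Rp_{2*}\big(p_1^*\cF\otimes\delta^*E_m\big)\cong(-1_A)^*\Psi\big(\Phi(\cF)\otimes N^m\big).$$
By (\ref{serre}) the spectral sequence for the cohomology sheaves of the right-hand side degenerates, and
$$\cH^i\cong(-1_A)^*\Psi\big(\Phi^i(\cF)\otimes N^m\big).$$
Lemma \ref{chi} now gives
$$\chi(A,\cH^i)=(-1)^n\rank\Phi^i(\cF)=(-1)^nh^i_{\rm gen}(\cF).$$
Together with Step 1 this proves the theorem.
\end{proof}

\section{Coverings and $k$-jet ampleness}

\begin{theorem}\label{jet}
Let $Y$ be a projective variety with a finite morphism $f$ to a hyperelliptic variety $X=A/G$, and let $k\ge0$. Let $H_0,\dots,H_{k+1}$ be continuously generated line bundles on $Y$ such that $H_0\otimes\dots\otimes H_j$ is acyclic for $1\le j\le k$. Then $H_0\otimes\dots\otimes H_{k+1}$ is $k$-jet ample.
\end{theorem}

We will generate jets along entire fibres of $q:\tY\to Y$ and then take traces. The divisibility theorem enters through the first of the following two lemmas.

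\begin{lemma}\label{orbit}
Let $H$ be a continuously generated line bundle on $Y$ and let $y\in Y$. For general $P\in\hA$ the evaluation map
$$H^0(\tY,H_P)\longrightarrow\bigoplus_{z\in q^{-1}(y)}H_P\otimes\cO_z$$
is surjective.
\end{lemma}

\begin{proof}
Since $q$ is \'etale, $q^*\fm_y$ is the ideal of the reduced fibre $q^{-1}(y)$, which has $|G|$ points. By (\ref{bc}) the rank of the evaluation map for general $P$ is
$$r=h^0_{\rm gen}(\pi^*f_*H)-h^0_{\rm gen}\big(\pi^*f_*(H\otimes\fm_y)\big).$$
Clearly $r\le|G|$, and $r\ge1$ because $H$ is continuously generated. By Theorem \ref{div}, $r$ is divisible by $|G|$. Hence $r=|G|$.
\end{proof}

\begin{lemma}\label{product}
Let $F$ be a continuously generated sheaf and $H$ a continuously generated line bundle on $Y$. Then for every $y\in Y$ and every $P\in\hA$ the map
$$H^0\big(\tY,(F\otimes H)_P\big)\longrightarrow\bigoplus_{z\in q^{-1}(y)}(F\otimes H)_P\otimes\cO_z$$
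is surjective.
\end{lemma}

\begin{proof}
Fix $z\in q^{-1}(y)$. Consider the sections whose values at all other points of $q^{-1}(y)$ are zero, and let $V\subset(F\otimes H)_P\otimes\cO_z$ be the space of their values at $z$. It suffices to show that $V$ is the whole fibre.

Suppose not. After trivializing $H_P$ at $z$, we find a non-zero homomorphism $\varphi:q^*F\to\cO_z$ that annihilates $V$. Let $Q\in\hA$ be general. Then there is a section $s$ of $F_Q$ with $\varphi_Q(s)\ne0$. Since $P\otimes Q^{-1}$ is also general, Lemma \ref{orbit} provides a section $t$ of $H_{P\otimes Q^{-1}}$ that is non-zero at $z$ and zero at the other points of $q^{-1}(y)$. The product $s\otimes t$ is a section of $(F\otimes H)_P$. Its value at $z$ lies in $V$ and is not annihilated by $\varphi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jet}]
Let $y_1,\dots,y_{k+1}$ be points of $Y$, not necessarily distinct. For $0\le j\le k+1$ put
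$$\cI_j=\fm_{y_1}\cdots\fm_{y_j},\qquad M_j=H_0\otimes\dots\otimes H_j,$$
where $\cI_0=\cO_Y$.

{\em Step 1.} We show by induction on $j$ that
\begin{equation}\label{claim}
H^0\big(\tY,(M_j)_P\big)\longrightarrow H^0\big(\tY,(M_j\otimes\cO_Y/\cI_j)_P\big)
\end{equation}
is surjective for all $P\in\hA$. For $j=0$ the target is zero. Assume the statement for some $j\le k$.

The sheaf $F=M_j\otimes\cI_j$ is continuously generated. For $j=0$ this is the hypothesis on $H_0$. For $j\ge1$ the bundle $M_j$ is acyclic, the quotient $M_j/F$ has finite support, and (\ref{claim}) is surjective. The long exact sequence then shows that $F$ is acyclic, and Lemma \ref{cg} applies.

Fix $P\in\hA$ and consider the exact sequence of sheaves with finite support
$$0\to M_{j+1}\otimes\cI_j/\cI_{j+1}\to M_{j+1}\otimes\cO_Y/\cI_{j+1}\to M_{j+1}\otimes\cO_Y/\cI_j\to0 .$$
The left-hand term is the fibre of $F\otimes H_{j+1}$ at $y_{j+1}$. By Lemma \ref{product}, the sections of $(M_{j+1}\otimes\cI_j)_P$ surject onto $(M_{j+1}\otimes\cI_j/\cI_{j+1})_P$.

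For the right-hand term take a general $Q\in\hA$ and a general section $t$ of $(H_{j+1})_Q$. Then $t$ vanishes at none of the finitely many points over $y_1,\dots,y_j$. Multiplying (\ref{claim}) for $P\otimes Q^{-1}$ by $t$, we see that the sections of $(M_{j+1})_P$ surject onto $(M_{j+1}\otimes\cO_Y/\cI_j)_P$. These two facts together give (\ref{claim}) for $j+1$.

{\em Step 2.} Write $M=M_{k+1}$ and $\cI=\cI_{k+1}$. Since $q$ is finite \'etale and surjective, the trace $q_*\cO_{\tY}\to\cO_Y$ is surjective in every characteristic. It induces the vertical maps in the commutative square
$$\begin{array}{ccc}
H^0(\tY,q^*M)&\longrightarrow&H^0\big(\tY,q^*(M\otimes\cO_Y/\cI)\big)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^0(Y,M)&\longrightarrow&H^0(Y,M\otimes\cO_Y/\cI).
\end{array}$$
The top map is surjective by Step 1 with $P=\cO_A$. The right-hand map is surjective because it comes from a surjection of sheaves with finite support. Therefore the bottom map is surjective, and $M$ is $k$-jet ample.
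\end{proof}

\section{Examples and applications}

We begin with the case $Y=X$.

\begin{corollary}\label{lef}
Let $X$ be a hyperelliptic variety over an algebraically closed field, and let $L_1,\dots,L_{k+2}$ be ample line bundles on $X$. Then $L_1+\dots+L_{k+2}$ is $k$-jet ample. In particular, for every ample $L$:
\begin{itemize}
\item[\rm(a)] $mL$ and $K_X+mL$ are globally generated for $m\ge2$, very ample for $m\ge3$, and $k$-jet ample for $m\ge k+2$;
\item[\rm(b)] the Seshadri constant $\varepsilon(L,x)$ is at least $1$ at every point $x\in X$.
\end{itemize}
\end{corollary}

\begin{proof}
If $L$ is ample, then $\pi^*L\otimes P$ is ample on $A$ and has no higher cohomology. So every ample line bundle on $X$ is acyclic, hence continuously generated by Lemma \ref{cg}, and Theorem \ref{jet} applies.

Since $K_X$ is numerically trivial, both bundles in (a) are sums of $k+2$ ample bundles when $m\ge k+2$.

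For (b) let $C$ be an irreducible curve through $x$. As $(k+2)L$ generates $k$-jets at $x$, it has a section vanishing to order $k$ at $x$ whose leading form is non-zero on the tangent cone of $C$. Hence $(k+2)\,L\cdot C\ge k\mult_xC$. Now let $k$ tend to infinity.
\end{proof}

From here on we work over $\mathbb C$. The next result applies to all smooth branched coverings of hyperelliptic varieties, Galois or not, and to all their smooth subvarieties.

\begin{corollary}\label{adj}
Let $Y$ be a smooth projective variety with a finite morphism $f$ to a hyperelliptic variety $X$. Let $H_0=K_Y+N_0$ with $N_0$ nef and big. For $1\le i\le k+1$ let $H_i$ be either $K_Y+N_i$ with $N_i$ nef and big, or $f^*L_i$ with $L_i$ ample on $X$. Then $H_0+\dots+H_{k+1}$ is $k$-jet ample.

In particular $3(K_Y+N)$ and $K_Y+3f^*L$ are very ample for $N$ nef and big and $L$ ample.
\end{corollary}

\begin{proof}
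Since $K_{\tY}=q^*K_Y$, the Kawamata--Viehweg theorem shows that $K_Y+N$ is acyclic whenever $N$ is nef and big. Such a bundle is continuously generated by Lemma \ref{cg}. The bundles $f^*L_i$ are continuously generated as well, as one sees by pulling back sections from $A$. All the $H_i$ are therefore nef. So every partial sum $H_0+\dots+H_j$ is of the form $K_Y+N$ with $N$ nef and big, and is acyclic. Now apply Theorem \ref{jet}.
\end{proof}

For subvarieties of general type no twist $N$ is needed.

\begin{corollary}\label{can}
Let $Y$ be a smooth subvariety of general type of a hyperelliptic variety. Then $(k+2)K_Y$ is $k$-jet ample for every $k\ge0$. In particular $2K_Y$ is globally generated and $3K_Y$ is very ample.
\end{corollary}

\begin{proof}
Let $Y'\subset A$ be a connected component of $\tY$. It is smooth and of general type, and its cotangent bundle is globally generated. Hence $K_{Y'}$ is nef and big, and $jK_Y$ is acyclic for $j\ge2$ by the Kawamata--Viehweg theorem. It remains to show that $K_Y$ is continuously generated.

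By a theorem of Chen and Jiang \cite[Theorem 1.1]{CJ}, the direct image of the canonical bundle under a generically finite morphism to $A$ is a direct sum of sheaves $p^*\cG\otimes Q$. Here $p:A\to B$ is a quotient of abelian varieties, $\cG$ is M-regular on $B$ in the sense of \cite{PP1}, and $Q$ is a torsion line bundle. The sheaf $\omega_{Y'}$ is indecomposable, so there is only one summand, and its support $Y'$ is a union of fibres of $p$. A variety of general type is not covered by positive-dimensional abelian varieties. Thus $p$ is finite and $\omega_{Y'}$ is M-regular on $A$.

By \cite[Proposition 2.13]{PP1}, M-regularity implies that
$$\bigoplus_{P\in U}H^0(A,\omega_{Y'}\otimes P)\otimes P^{-1}\longrightarrow\omega_{Y'}$$
is surjective for every non-empty open set $U\subset\hA$. So for each $z\in Y'$ the bundles $P$ such that $\omega_{Y'}\otimes P$ has a section not vanishing at $z$ are dense in $\hA$. Thus $K_Y$ is continuously generated, and Theorem \ref{jet} applies with all $H_i=K_Y$.
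\end{proof}

Many varieties with trivial Albanese variety lie in hyperelliptic varieties. The following class contains the Beauville surfaces and their analogues of every dimension.

\begin{example}[Varieties isogenous to a product]\label{isog}
Let $C_1,\dots,C_r$ be smooth projective curves of genus at least two, let a finite group $G$ act freely on their product, and put $Y=(C_1\times\dots\times C_r)/G$. We claim that $Y$ embeds in a hyperelliptic variety.

Every automorphism of the product is given by a permutation $\sigma$ and isomorphisms $C_i\to C_{\sigma(i)}$, see \cite[\S3]{Cat}. So $G$ acts on
$$A=\Pic^1(C_1)\times\dots\times\Pic^1(C_r),$$
and the product of the Abel maps is an equivariant embedding. It suffices to show that an element $\gamma\in G$ of prime order $p$ has no fixed point on $A$.

On a product of $p$ curves that it permutes cyclically, $\gamma$ has a fixed point. Since $\gamma$ has no fixed point on the whole product, it must preserve some factor $C_i$ and act freely there. A line bundle on $C_i$ that is invariant under the cyclic group $\langle\gamma\rangle$ can be linearized. It then descends to $C_i/\langle\gamma\rangle$, so its degree is divisible by $p$. Hence $\gamma$ has no fixed point on $\Pic^1(C_i)$, and the claim follows.

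By Corollary \ref{can}, $(k+2)K_Y$ is $k$-jet ample. In particular {\em the tricanonical map of $Y$ is an embedding}, whatever $r$ and $G$ are. A product of curves of genus two shows that $3$ cannot be replaced by $2$.

Every finite group acts freely on some curve of genus at least two. The case $r=1$ therefore also shows that every finite group acts freely on some abelian variety.
\end{example}

The number $k+2$ in Corollary \ref{lef} is optimal for every $k$, even among varieties with trivial Albanese variety.

\begin{example}[Igusa's construction]
Let $E_1,E_2$ be elliptic curves and $B$ an abelian variety of dimension $n-2\ge1$. Choose points $t_1\in E_1$, $t_2\in E_2$ and $t_3\in B$ of order two. The involutions
$$\alpha(x,y,z)=(x+t_1,-y,-z),\qquad\beta(x,y,z)=(-x,y+t_2,-z+t_3)$$
generate a free action of $G=(\mathbb Z/2)^2$ on $A=E_1\times E_2\times B$. There are no invariant $1$-forms, so $X=A/G$ has trivial Albanese variety.

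The group acts on $E_1/\pm1\cong\mathbb P^1$ through a quotient of order two. Hence $\cO_{\mathbb P^1}(1)$ can be linearized, and its pull-back is a linearized bundle of degree two on $E_1$. Its exterior product with a linearized ample bundle on $E_2\times B$ descends to an ample bundle $L$ on $X$. The image of $E_1\times\{0\}\times\{0\}$ in $X$ is the smooth elliptic curve $C=E_1/\langle t_1\rangle$, and $L\cdot C=1$. A line bundle of degree $k+1$ on an elliptic curve is not $k$-very ample. So $(k+1)L$ is not $k$-very ample, and a fortiori not $k$-jet ample.
\end{example}

Not every embedding theorem for abelian varieties descends. By Ohbuchi's theorem \cite{O}, the square of an ample line bundle without fixed divisor on an abelian variety is very ample. This already fails on hyperelliptic surfaces.

\begin{example}
Let $E$ and $E'$ be elliptic curves and $t\in E$ a point of order two. Let $X$ be the quotient of $E\times E'$ by $(x,y)\mapsto(x+t,-y)$. The bundle $\cO_E(2\cdot0)\boxtimes\cO_{E'}(4\cdot0)$ descends to an ample bundle $L$ on $X$ with
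$$H^0(X,L)=(\theta_+\otimes V_+)\oplus(\theta_-\otimes V_-).$$
Here $\theta_+,\theta_-$ is an eigenbasis of $H^0(\cO_E(2\cdot0))$ for the translation by $t$, and $V_+$ and $V_-$ are the even and odd sections of $\cO_{E'}(4\cdot0)$. The sections $\theta_\pm$ have no common zero, $V_+$ has no base point, and $V_-\ne0$. Hence the base locus of $L$ is finite. But $2L$ has degree two on the elliptic curve $E/\langle t\rangle\subset X$, the image of $E\times\{0\}$, so it is not very ample.
\end{example}

\begin{remark}
Theorem \ref{div} and Lemma \ref{orbit} need the action to be free. Smoothness of the quotient is not enough. For an elliptic curve $E$, the product principal polarization on $E^n$ is pulled back from the smooth variety $E^n/S_n$. Each of its twists has only one section, whereas a general orbit has $n!$ points.
\end{remark}

\end{document}
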